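\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\mathbb C^*}

\begin{document}

\title[Curious extensions of the ${}_6\psi_6$ sum]
{Curious extensions of Bailey's
${}_{\boldsymbol 6}\boldsymbol\psi_{\boldsymbol 6}$ summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Schlosser extended Ramanujan's ${}_1\psi_1$ summation to ``curious''
non-hypergeometric sums, and left open whether Bailey's ${}_6\psi_6$ summation
can be extended as well. We give two such extensions. The first is a single
bilateral series, with one more parameter than Bailey's, whose sum is Bailey's
product. The second contains both Bailey's summation and all five theorems of
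Guo and Schlosser. It involves an additional unilateral series which vanishes in
each of these cases. We prove that no renormalization of the summand removes
this series.
\end{abstract}

\maketitle

\section{Introduction}

Bailey's very-well-poised ${}_6\psi_6$ summation \cite{B}
(cf.~\cite[Eq.~(5.3.1)]{GR}),
\begin{multline}\label{66}
\sum_{k=-\infty}^\infty\frac{1-aq^{2k}}{1-a}\,
\frac{(b,c,d,e)_k}{(aq/b,aq/c,aq/d,aq/e)_k}\left(\frac{a^2q}{bcde}\right)^k\\
=\frac{(q,aq,q/a,aq/bc,aq/bd,aq/be,aq/cd,aq/ce,aq/de)_\infty}
{(q/b,q/c,q/d,q/e,aq/b,aq/c,aq/d,aq/e,a^2q/bcde)_\infty},
\end{multline}
and Ramanujan's ${}_1\psi_1$ summation are the two fundamental evaluations of
bilateral basic hypergeometric series. Here $0<|q|<1$ and $|a^2q/bcde|<1$. We
write $(x)_\infty=\prod_{j\ge0}(1-xq^j)$ and $(x)_k=(x)_\infty/(xq^k)_\infty$
for $k\in\Z$, and a list of arguments stands for a product.

Many summations survive when a parameter is allowed to depend on the summation
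index. The model is Abel's identity
\begin{equation*}
(a+c)^n=\sum_{k=0}^n\binom nk a(a+bk)^{k-1}(c-bk)^{n-k},
\end{equation*}
which is the binomial theorem for $b=0$. Schlosser obtained such ``curious''
versions of the $q$-Pfaff--Saalsch\"utz and $q$-Gau{\ss} summations in \cite{S1},
and of Jacobi's triple product identity in \cite{S2}; see also \cite{GaS}.
Using Krattenthaler's matrix inverse \cite{Kr}, Guo and Schlosser \cite{GS}
reached the level of the ${}_1\psi_1$ summation. With
\begin{equation}\label{zk}
z_k=\frac{c-q^k}{1-bq^k},
\end{equation}
their Theorem~3.5 can be written as
\begin{equation}\label{gs}
\sum_{k=-\infty}^\infty\frac1{c-q^k}\,
\frac{(dq^{1-k},eq^{1+k},qd/z_k,qez_k)_\infty}{(q^{1+k}/z_k,q^{1-k}z_k)_\infty}
=\frac{(q,qde)_\infty}{c-d},
\end{equation}
where $|d/c|<1$ and $|e/b|<1$. For $bc=1$ this is Ramanujan's summation. For
$b,c\to\infty$ with $c/b$ fixed it is the ${}_4\psi_6$ summation, that is,
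\eqref{66} with two parameters sent to infinity. Problems of convergence kept
Guo and Schlosser from restoring these two parameters, and they left open whether
\eqref{66} has a curious non-hypergeometric extension. We know of no later answer.
The recent extensions of \eqref{66} collected by Cohl and Schlosser \cite{CS}
stay within the basic hypergeometric hierarchy.

We answer the question in two ways. Corollary~\ref{single} is a single
non-hypergeometric series which has an extra parameter $\beta$, sums to Bailey's
product, and is \eqref{66} for $\beta=0$. Its summand involves the root of a
quadratic equation in place of \eqref{zk}. Theorem~\ref{main}, our main result,
retains \eqref{zk} and adds the two missing parameters to \eqref{gs}. It needs no
inequalities on these parameters, and it contains \eqref{66} and all five theorems
of \cite{GS} as special or limiting cases. It is not a single sum, since a
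unilateral series appears next to the bilateral one. Theorem~\ref{nogo} shows that,
for series of the shape \eqref{gs}, this cannot be avoided.

The closest earlier work on the side of Bailey's formula is that of Ismail and
Masson \cite{IM}. They described the solutions of the $q^{-1}$-Hermite moment
problem by their Stieltjes transforms, and evaluated a $q$-beta integral against
any solution for which it converges. The extremal solutions give \eqref{66}, and
they also obtained a generalization with infinitely many parameters. Our idea of
coupling the two variables of a Stieltjes transform comes from this theory, and
Corollary~\ref{single} can be viewed as a counterpart of their result in which
the parameters are complex and all nodes and weights are in closed form. In
Theorem~\ref{main} the parameters of the integrand move together with the nodes.
The use of residues for bilateral series is classical, see \cite{SL} and
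\cite[Ch.~4]{GR}.

In Section~\ref{secpre} we put \eqref{66} into symmetric form, estimate its terms,
and study its Stieltjes transform. In Section~\ref{secids} we deduce the curious
identities from the residue theorem. The only summation we assume is \eqref{66}.

\section{Preliminaries}\label{secpre}

\subsection{Basic hypergeometric series}

Let $\Cs=\mathbb C\setminus\{0\}$, $q^\Z=\{q^n:n\in\Z\}$ and $n_+=\max(n,0)$.
An argument $ay^\pm$ stands for the two arguments $ay$ and $a/y$. The letter $K$
denotes a positive constant which may change from line to line. The function
$\theta(x)=(x,q/x)_\infty$ satisfies
\begin{equation}\label{theta}
\theta(1/x)=-\theta(x)/x,\qquad
\theta(xq^n)=(-x)^{-n}q^{-\binom n2}\theta(x)\quad(n\in\Z).
\end{equation}
From $(\lambda q^{1-n})_\infty=(-\lambda)^nq^{-\binom n2}(1/\lambda)_n(q\lambda)_\infty$
we get
\begin{equation}\label{est}
|(\lambda q^{1-n})_\infty|\le K|\lambda|^{n_+}|q|^{-\binom{n_+}2}\qquad(n\in\Z),
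\end{equation}
uniformly for $\lambda$ in a compact subset of $\Cs$. If this set avoids $q^\Z$,
the reverse inequality holds too, with $1/K$ in place of $K$.

For $a_1,\dots,a_4\in\Cs$ put $A=a_1a_2a_3a_4$ and
\begin{equation}\label{WC}
W(y)=\frac{\prod_{i=1}^4(qa_iy^\pm)_\infty}{(qy^2,q/y^2)_\infty},\qquad
C=\frac{(q)_\infty\prod_{1\le i<j\le4}(qa_ia_j)_\infty}{(qA)_\infty}.
\end{equation}
Then $W(1/y)=W(y)$ and
\begin{equation}\label{shift}
W(tq^k)=W(t)\,\frac{1-t^2q^{2k}}{1-t^2}\,(qA)^k
\prod_{i=1}^4\frac{(t/a_i)_k}{(qa_it)_k}.
\end{equation}
Hence \eqref{66}, with $a=t^2$ and $(b,c,d,e)=(t/a_1,\dots,t/a_4)$, says that
\begin{equation}\label{bailey}
\sum_{k=-\infty}^\infty W(tq^k)=C\qquad(|qA|<1,\ t^2\notin q^\Z).
\end{equation}
By \eqref{est} we have
\begin{equation}\label{West}
|W(tq^k)|\le K|qA|^{|k|},
\end{equation}
uniformly for $t$ and the $a_i$ in compact subsets of $\Cs$ with $t^2\notin q^\Z$.

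We also need a two-variable form of $W$. For $d_1,d_2,e_1,e_2\in\Cs$ put
$D=d_1d_2$, $E=e_1e_2$, $G(x)=(qd_1/x,qd_2/x,qe_1x,qe_2x)_\infty$, and
\begin{equation}\label{VF}
V(x,z)=\frac{G(x)G(z)}{(qx/z,qz/x)_\infty},\qquad
F(x,z)=\frac{V(x,z)}{(D/xz,qExz)_\infty}.
\end{equation}
If $xz=u^2$, then $V(x,z)=W(x/u)$ with the parameters
\begin{equation}\label{dict}
(a_1,a_2,a_3,a_4)=(d_1/u,\,d_2/u,\,e_1u,\,e_2u),\qquad A=DE.
\end{equation}

\begin{Lemma}\label{Fest}
Let $\gamma=\max(|q|,|qDE|)$. Then
\begin{equation*}
|F(\lambda q^k,\rho q^j)|\le K|q|^{(k+j)_+}\gamma^{\min(|k|,|j|)}\qquad(j,k\in\Z),
\end{equation*}
uniformly for $(\lambda,\rho,d_1,d_2,e_1,e_2)$ in a compact subset of $(\Cs)^6$ on
which $\rho/\lambda$, $D/\lambda\rho$ and $E\lambda\rho$ avoid $q^\Z$.
\end{Lemma}

\begin{proof}
By symmetry let $k\ge j$, and put $n=k+j$. By \eqref{est},
\begin{equation*}
|G(\lambda q^k)|\le K\begin{cases}
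|D/\lambda^2|^k\,|q|^{-k(k-1)},&k\ge0,\\
|E\lambda^2|^{-k}\,|q|^{-k(k+1)},&k\le0,\end{cases}
\end{equation*}
and likewise for $G(\rho q^j)$. The product of the four factorials in the
denominator of $F$ has modulus at least
\begin{equation*}
K^{-1}|\rho/\lambda|^{k-j}\,|q|^{-\binom{k-j}2-\binom{n+1}2}
\begin{cases}|D/\lambda\rho|^n,&n\ge0,\\ |E\lambda\rho|^{-n},&n\le0.\end{cases}
\end{equation*}
The powers of $\lambda$ and $\rho$ cancel in the quotient. What remains is
$|q|^{n+j}$ if $j\ge0$, $|q|^n|qDE|^{-j}$ if $j\le0\le n$, $|qDE|^k$ if
$n\le0\le k$, and $|q|^{-k}$ if $k\le0$.
\end{proof}

\begin{Lemma}\label{den}
Let $c\in\Cs\setminus q^\Z$ and $r>0$, with $|c|\notin r|q|^\Z$. There is
$\kappa>0$ such that $|c-q^k-pq^{-k}|\ge\kappa$ for all $k\in\Z$ and all
sufficiently small $p$ with $|p|\in r|q|^\Z$.
\end{Lemma}

\begin{proof}
For a suitable $\kappa$, both $q^k$ and $pq^{-k}$ have distance at least $2\kappa$
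from $c$. One of the two has modulus at most $|p|^{1/2}$.
\end{proof}

\subsection{The Stieltjes transform}

Define
\begin{equation}\label{Psi}
\Psi(Y,t)=\sum_{k=-\infty}^\infty\frac{W(tq^k)}{Y-tq^k-q^{-k}/t}.
\end{equation}
Where $|qA|<1$ and $t^2\notin q^\Z$, the tails of this series converge locally
uniformly by \eqref{West}, so residues can be computed term by term. The poles of
the terms at $t^2\in q^\Z$ cancel. This is a familiar feature of very-well-poised
series (see, e.g., \cite{BT}), and we include the proof.

\begin{Lemma}\label{hol}
$\Psi$ extends to a holomorphic function of $(Y,t,a_1,\dots,a_4)$ on the set where
$|qA|<1$ and $Y\ne tq^k+q^{-k}/t$ for all $k\in\Z$.
\end{Lemma}

\begin{proof}
Let $t_0^2=q^{-n}$ and $y_k=t_0q^k$, so that $y_{n-k}=1/y_k$. The function
$f(y)=W(y)/(Y-y-1/y)$ has at most a simple pole at $y_k$, and $f(1/y)=f(y)$.
Pairing the indices $k$ and $n-k$ gives
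\begin{equation*}
2\Psi(Y,t_0\exp\varepsilon)=\sum_{k=-\infty}^\infty
\big(f(y_k\exp\varepsilon)+f(y_k\exp(-\varepsilon))\big).
\end{equation*}
Each summand is even in $\varepsilon$, hence regular at $\varepsilon=0$. By
\eqref{West} the series converges uniformly on a small circle around
$\varepsilon=0$, locally uniformly in the other variables. By the maximum
principle it does so inside the circle.
\end{proof}

In general we have no closed form for $\Psi$, but we have one at the points we need.

\begin{Lemma}\label{eval}
Let $|qA|<1$ and $a_1a_2=q^{-m}$ with an integer $m\ge0$, and let $Y=y+1/y$.
Then, provided no denominator on the right vanishes,
\begin{multline}\label{evalgl}
\Psi(Y,t)=(q)_\infty^2\,\frac{y\,\theta(t/a_1)\theta(1/a_1t)}{\theta(yt)\theta(y/t)}\,
(qa_2y^\pm)_{m-1}\,(qa_3y^\pm,qa_4y^\pm)_\infty\\
+\frac{\delta_{m0}\,C}{Y-a_1-a_2}.
\end{multline}
\end{Lemma}

\begin{proof}
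By Lemma~\ref{hol} we may assume $t^2\notin q^\Z$. Fix $a_1,a_3,a_4$, and write
$W_j$, $C_j$, $\Psi_j$ for $W$, $C$, $\Psi$ with $a_2=q^{-j}/a_1$. Put $y_k=tq^k$
and $Y_k=y_k+1/y_k$. We have
\begin{align*}
(qa_1y_k^\pm,y_k^\pm/a_1)_\infty&=\theta(y_k/a_1)\theta(1/a_1y_k),\\
y(Y-Y_k)\,(qyy_k^\pm,qy_k^\pm/y)_\infty&=\theta(yy_k)\theta(y/y_k).
\end{align*}
By \eqref{theta}, the quotient of the right-hand sides does not depend on $k$.
Therefore $\Psi_1$ is $y\,\theta(t/a_1)\theta(1/a_1t)/\big(\theta(yt)\theta(y/t)\big)$
times the series \eqref{bailey} with parameters $(y,1/y,a_3,a_4)$. That series
converges, since $|qa_3a_4|<1$, and its sum is
$(q)_\infty^2(qa_3y^\pm,qa_4y^\pm)_\infty$. So $\Psi_1$ is given by \eqref{evalgl}.

Now let $0\le j\le m$ and $a_2=q^{-j}/a_1$. Then
$W_{j+1}(y_k)=(1-a_2Y_k+a_2^2)W_j(y_k)$, so \eqref{bailey} yields
\begin{equation*}
\Psi_{j+1}=(1-a_2y)(1-a_2/y)\Psi_j+a_2C_j.
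\end{equation*}
As $C_j=0$ for $j\ge1$, the case $m\ge1$ follows by induction. For $m=0$ we solve
this relation for $\Psi_0$, using $(1-a_2y)(1-a_2/y)=a_2(a_1+a_2-Y)$.
\end{proof}

\section{Some curious bilateral identities}\label{secids}

Our first summation comes from letting $Y$ in \eqref{Psi} depend on $t$, while the
$a_i$ stay fixed. The symbols $W$ and $C$ are those of \eqref{WC}.

\begin{Theorem}\label{quad}
Let $|qA|<1$, $b,c\in\Cs\setminus q^\Z$, and $\alpha,\lambda,\mu,\nu\in\mathbb C$.
Suppose that for each $k\in\Z$ the set $R_k$ of roots of
\begin{equation}\label{roots}
(c-q^k)t^2+\alpha t+b-q^{-k}=0
\end{equation}
consists of two distinct numbers whose squares are not in $q^\Z$. Then
\begin{equation}\label{quadgl}
\sum_{k=-\infty}^\infty\,\sum_{t\in R_k}
\frac{\lambda t+\mu+\nu/t}{2(c-q^k)t+\alpha}\,W(tq^k)
=\Big(\frac\lambda c-\frac\nu b\Big)C,
\end{equation}
and the series converges absolutely.
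\end{Theorem}

For $\alpha=\mu=\nu=0$ the M\"obius function \eqref{zk} appears:
\begin{equation*}
\sum_{k=-\infty}^\infty\frac{W(y_k)+W(-y_k)}{2(c-q^k)}=\frac Cc,
\qquad y_k^2=\frac{q^k}{z_k}.
\end{equation*}
The summand is even in $y_k$, so the choice of the square root is immaterial.

\begin{proof}[Proof of Theorem~\ref{quad}]
For $t\in R_k$ we have $t^2q^k\to1/c$ as $k\to\infty$, and $t^2q^k\to b$ as
$k\to-\infty$. The denominator in \eqref{quadgl} is asymptotic to $2ct$ and to
$-2b/t$, respectively. So the fraction is bounded, and by \eqref{West} the terms
are $O(|qA|^{|k|/2})$.

Let $\psi(t)=\Psi(ct+\alpha+b/t,\,t)$. By Lemma~\ref{hol}, $\psi$ is holomorphic on
$\Cs$ outside the sets $R_k$. The terms of \eqref{quadgl} are exactly the residues of
\begin{equation}\label{form}
(\lambda t+\mu+\nu/t)\,\psi(t)\,\frac{dt}t.
\end{equation}
Choose $r>0$ such that $r^2|q|^\Z$ contains none of $1$, $|b|$, $1/|c|$. For
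$t=\tau q^{-N}$ with $|\tau|=r$ we have
\begin{equation*}
t\psi(t)=\sum_{j=-\infty}^\infty
\frac{W(\tau q^j)}{c-q^{N+j}-t^{-2}q^{-N-j}+\alpha/t+b/t^2}.
\end{equation*}
By Lemma~\ref{den}, the denominators are bounded away from $0$ for large $N$. For
fixed $j$ they tend to $c$ as $N\to\infty$. Hence \eqref{bailey} and \eqref{West}
give $t\psi(t)\to C/c$, uniformly in $\tau$. In the same way, $\psi(t)/t\to C/b$
uniformly on $|t|=r|q|^N$. The integrals of \eqref{form} over these two circles
thus tend to $2\pi i\lambda C/c$ and $2\pi i\nu C/b$, and the residue theorem gives
\eqref{quadgl}.
\end{proof}

For $b=c$ the two roots can be folded into one bilateral series.

\begin{Corollary}\label{single}
Let $|qA|<1$ and $s,\beta\in\mathbb C$, with $\beta\notin q^\Z$. Put
\begin{equation*}
\Delta_k=\sqrt{s^2-4(1-\beta q^k)(1-\beta q^{-k})},\qquad
t_k=\frac{s+\Delta_k}{2(1-\beta q^k)},
\end{equation*}
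with any choice of square roots such that $\Delta_{-k}=\Delta_k$. If $\Delta_k\ne0$
and $t_k^2\notin q^\Z$ for all $k$, then
\begin{multline}\label{singlegl}
\sum_{k=-\infty}^\infty\frac{t_k-1/t_k}{\Delta_k}\,
\frac{\prod_{i=1}^4(a_it_kq^{1+k},a_iq^{1-k}/t_k)_\infty}
{(t_k^2q^{1+2k},q^{1-2k}/t_k^2)_\infty}\\
=\frac{(q)_\infty\prod_{1\le i<j\le4}(qa_ia_j)_\infty}{(qa_1a_2a_3a_4)_\infty}.
\end{multline}
\end{Corollary}

For $\beta=0$, $s=t+1/t$ and $\Delta_k=t-1/t$ we have $t_k=t$, and \eqref{singlegl}
is Bailey's summation \eqref{bailey} with all five parameters. By \eqref{shift}, the
general summand is Bailey's with $t$ replaced by $t_k$, times an algebraic factor.
As in Abel's identity, the sum does not depend on the new parameter.

\begin{proof}[Proof of Corollary~\ref{single}]
The case $\beta=0$ is \eqref{bailey}, up to the order of the terms. Otherwise take
$b=c=1/\beta$, $\alpha=-s/\beta$ and $(\lambda,\mu,\nu)=(1,0,-1)$ in
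Theorem~\ref{quad}. The roots of \eqref{roots} are $t_k$ and $1/t_{-k}$, and the
corresponding denominators are $\Delta_k/\beta$ and $-\Delta_k/\beta$. Since
$W(1/y)=W(y)$, these roots contribute $\beta$ times the terms of \eqref{singlegl}
with indices $k$ and $-k$. The right-hand side of \eqref{quadgl} is $2\beta C$.
\end{proof}

To include \eqref{gs}, we now let the $a_i$ move as well, according to \eqref{dict}.
We use the notation of \eqref{zk} and \eqref{VF}. For an integer $m\ge0$, determine
$\xi$ and $\eta$ by
\begin{equation}\label{xieta}
\xi+\eta=c+bDq^m,\qquad\xi\eta=Dq^m,
\end{equation}
and put
\begin{equation}\label{T}
T_m=\frac{q^m\,\theta(d_1)\theta(d_2)}{\xi\,\theta(\xi)\theta(D/\xi)}\,
(qd_1/\xi,qd_2/\xi)_{m-1}\,(qe_1\xi,qe_2\xi,qe_1\eta,qe_2\eta)_\infty.
\end{equation}
We shall see in \eqref{Tsym} that $T_m$ is symmetric in $\xi$ and $\eta$. A star
indicates the interchange of $b$ with $c$ and of $(d_1,d_2)$ with $(e_1,e_2)$.

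\begin{Theorem}\label{main}
Let $b,c,d_1,d_2,e_1,e_2\in\Cs$, with $c+bD\ne d_1+d_2$. Suppose that none of the
numbers $c$, $1/b$ and $z_k$ $(k\in\Z)$ lies in
$\Lambda=q^\Z\cup Dq^\Z\cup E^{-1}q^\Z$. Then
\begin{multline}\label{maingl}
\frac{(qd_1e_1,qd_1e_2,qd_2e_1,qd_2e_2)_\infty}{c+bD-d_1-d_2}\\
=\frac{(qDE)_\infty}{(q)_\infty}\sum_{k=-\infty}^\infty\frac1{c-q^k}\,
\frac{\prod_{i=1}^2(d_iq^{1-k},e_iq^{1+k},qd_i/z_k,qe_iz_k)_\infty}
{(q^{1+k}/z_k,\,q^{1-k}z_k,\,Dq^{-k}/z_k,\,Eq^{1+k}z_k)_\infty}\\
+\sum_{m=0}^\infty\frac{(qDE)_m}{(q)_m}\big(T_m+E\,T^*_{m+1}\big).
\end{multline}
The terms of the two series are $O(|q|^{|k|})$ and $O(|q|^m)$.
\end{Theorem}

The $k$-th term of the bilateral series is $F(q^k,z_k)/(c-q^k)$. For $e_1=1$ the
terms with $k<0$ and all $T^*_{m+1}$ vanish. If moreover $d_1=q^n$ with $n\ge0$, the
second series disappears and the first terminates. With $d_2=q^{-n}/a$ and
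$e_2=ad/q$, the result is \cite[Thm.~3.1]{GS}.

Bailey's summation is a limiting case. Let $|qDE|<1$, let $b,c$ be generic, and put
$p=-c/b$. Replace $b,c$ by $bq^{-N},cq^{-N}$, multiply by $cq^{-N}$, and let
$N\to\infty$. Then $z_k\to pq^{-k}$, and \eqref{maingl} becomes
\begin{equation*}
\frac{(qd_1e_1,qd_1e_2,qd_2e_1,qd_2e_2)_\infty}{1-D/p}
=\frac{(qDE)_\infty}{(q)_\infty}\sum_{k=-\infty}^\infty F(q^k,pq^{-k}).
\end{equation*}
By \eqref{dict} this is \eqref{bailey}, with all five parameters free. To justify the
limit, write $z_k=\rho q^{-j}$ with $j=\operatorname{sgn}(k)\min(|k|,N)$. All the
numbers $\rho$ lie in one countable compact subset of $\Cs$, which avoids $\Lambda$
for generic $b,c$. So Lemma~\ref{Fest} bounds the terms by $K\gamma^{|k|}$. In
\eqref{T} we may take $\xi\sim(c+bDq^m)q^{-N}$. Then \eqref{theta} and \eqref{est}
give $q^{-N}T_m=O(|q|^m|qDE|^N)$, and the same holds for $T_m^*$. In particular, the
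case $e_1=1$ of \eqref{maingl} extends the nonterminating ${}_6\phi_5$ summation.

\begin{proof}[Proof of Theorem~\ref{main}]
Denote the left-hand side of \eqref{maingl} by $\Pi$.

\emph{Convergence.}
The numbers $z_k$, together with their limits $c$ and $1/b$, form a compact subset
of $\Cs\setminus\Lambda$. Lemma~\ref{Fest}, with $\lambda=1$, $\rho=z_k$ and $j=0$,
gives $F(q^k,z_k)/(c-q^k)=O(|q|^{|k|})$. Neither $\xi$ nor $\eta$ lies in $q^\Z$,
because $\xi=q^k$ would force $\eta=z_k\in Dq^\Z$. We have
\begin{align*}
(qd_2/\eta)_{m-1}&=(-\xi/d_1)^{m-1}q^{-\binom m2}(qd_1/\xi)_{m-1},\\
\theta(\eta)&=(-D/\xi)^{-m}q^{-\binom m2}\theta(D/\xi),
\end{align*}
and therefore
\begin{equation}\label{Tsym}
T_m=-\frac{(q/d_2)^m\,\theta(d_1)\theta(d_2)}{d_1\,\theta(\xi)\theta(\eta)}\,
(qd_2/\xi,qd_2/\eta)_{m-1}\,(qe_1\xi,qe_2\xi,qe_1\eta,qe_2\eta)_\infty.
\end{equation}
For $m=0$ the finite factorials contribute $d_1/(d_1+d_2-c-bD)$. Thus $T_m$ is finite,
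symmetric in $\xi$ and $\eta$, and holomorphic in the parameters. Taking the root
$\xi=c+O(q^m)$ in \eqref{T} shows that $T_m=O(|q|^m)$. The same arguments apply to
$T_m^*$ for $m\ge1$.

All these bounds are locally uniform in $d_1$. The values of $d_1$ excluded by the
hypotheses form a countable closed subset of $\Cs$, so their complement is connected.
By analytic continuation we may assume from now on that $|qDE|<1$.

\emph{The contour integral.}
For $p\in\Cs$ put
\begin{equation*}
S(p)=\sum_{k=-\infty}^\infty\frac{V(q^k,pq^{-k})}{c+bp-q^k-pq^{-k}},\qquad
\Phi(p)=\frac{S(p)}{(D/p,qEp)_\infty}.
\end{equation*}
If $p=u^2$, then with the parameters \eqref{dict},
\begin{equation}\label{SPsi}
S(p)=u^{-1}\,\Psi\big((c+bp)/u,\,1/u\big).
\end{equation}
The $k$-th denominator in $S$ equals $(c-q^k)(1-p/p_k)$, where $p_k=q^kz_k$. By
Lemma~\ref{hol}, the only possible poles of $\Phi$ in $\Cs$ are
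\begin{equation*}
p_k\quad(k\in\Z),\qquad Dq^m\quad(m\ge0),\qquad q^{-m}/E\quad(m\ge1).
\end{equation*}
These three families are disjoint, and the poles are at most simple.

Choose $r>0$ such that $r|q|^\Z$ contains none of $1$, $|D|$, $1/|E|$, $|c|$, $1/|b|$.
On the circle $|p|=r|q|^N$, where $N\in\Z$, Lemma~\ref{Fest} gives
\begin{equation*}
\sum_{k=-\infty}^\infty|F(q^k,pq^{-k})|
\le K|q|^{N_+}\sum_{k=-\infty}^\infty\gamma^{\min(|k|,|N-k|)}\le K|q|^{N_+}.
\end{equation*}
For $N\to\infty$, the denominators in $S$ are bounded away from $0$ by Lemma~\ref{den}.
For $N\to-\infty$ we write them as $p\,(b-q^{-k}-q^k/p+c/p)$, and the same lemma bounds
their moduli below by a constant times $|p|$. In both cases $\Phi(p)=O(|q|^{|N|})$.
Hence the sum of the residues of $\Phi(p)\,dp/p$ between the circles $|p|=r|q|^{\pm N}$
tends to $0$ as $N\to\infty$.

\emph{The residues.}
The residue at $p_k$ is
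\begin{equation}\label{res1}
-\frac{F(q^k,z_k)}{c-q^k}.
\end{equation}
At $p=Dq^m$ we have $a_1a_2=q^{-m}$. We apply Lemma~\ref{eval} to \eqref{SPsi}, with
$t=1/u$ and $y=\xi/u$. By \eqref{theta},
\begin{align*}
\frac{y}{u\,\theta(yt)\theta(y/t)}&=-\frac1{\theta(\xi)\theta(\eta)},\\
\theta(t/a_1)\theta(1/a_1t)&=-\frac{\theta(d_1)\theta(d_2)}{d_1}\,
(-d_2)^{-m}q^{-\binom m2}.
\end{align*}
For $m=0$ the last term of \eqref{evalgl}, divided by $u$, is $(q)_\infty^2\Pi$.
Comparison with \eqref{Tsym} gives
\begin{equation}\label{Sval}
S(Dq^m)=(q)_\infty^2(-1)^mq^{-\binom{m+1}2}\big(\delta_{m0}\Pi-T_m\big).
\end{equation}
The residue of $dp/\big(p\,(D/p)_\infty\big)$ at $Dq^m$ is
$(-1)^mq^{\binom{m+1}2}/\big((q)_m(q)_\infty\big)$. So the residue of $\Phi(p)\,dp/p$
there is
\begin{equation}\label{res2}
\frac{(q)_\infty}{(qDE)_\infty}\,\frac{(qDE)_m}{(q)_m}\big(\delta_{m0}\Pi-T_m\big).
\end{equation}
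Finally, replacing $k$ by $-k$ shows that $pS(p)=S^*(1/p)$. For $m\ge1$, \eqref{Sval}
therefore gives
\begin{equation*}
S(q^{-m}/E)=-(q)_\infty^2(-1)^mq^{-\binom m2}E\,T_m^*.
\end{equation*}
The residue of $dp/\big(p\,(qEp)_\infty\big)$ at $q^{-m}/E$ is
$(-1)^mq^{\binom m2}/\big((q)_{m-1}(q)_\infty\big)$. So that of $\Phi(p)\,dp/p$ is
\begin{equation}\label{res3}
-\frac{(q)_\infty}{(qDE)_\infty}\,\frac{(qDE)_{m-1}}{(q)_{m-1}}\,E\,T_m^*.
\end{equation}
The residues \eqref{res1}, \eqref{res2} and \eqref{res3} are absolutely summable and
add up to $0$. This is \eqref{maingl}.
\end{proof}

Conditions of convergence appear only when $d_2$ or $e_2$ is sent to zero.

\begin{Corollary}\label{deg}
If $|d_1/c|<1$, then \eqref{maingl} holds for $d_2=0$ with the terms $T_m$ omitted.
If $|qe_1/b|<1$, it holds for $e_2=0$ with the terms $E\,T^*_{m+1}$ omitted. If both
inequalities hold, both specializations can be made at once. In these cases $Dq^\Z$,
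respectively $E^{-1}q^\Z$, is dropped from $\Lambda$.
\end{Corollary}

For $d_2=e_2=0$ we obtain \eqref{gs}, in the larger range $|d/c|<1$, $|qe/b|<1$. The
choice $(d_1,d_2,e_1,e_2)=(d,0,1,a)$ gives \cite[Thm.~3.3]{GS}. After interchanging $b$
and $c$ and reversing the sum, the choices $(1,a,d/q,0)$ and $(e,0,d/q,0)$ give
\cite[Thms.~3.2 and 3.4]{GS}. In each case the unilateral series in \eqref{maingl} is
absent. Corollary~\ref{deg} thus also supplies bilateral extensions of
\cite[Thms.~3.2 and 3.3]{GS} for general $a$, which were found there only for $a=0$.

\begin{proof}[Proof of Corollary~\ref{deg}]
Give the parameters that are to vanish generic nonzero values, and replace $d_2,e_2$
by $d_2q^M,e_2q^N$. This leaves $\Lambda$ unchanged. We let $M$, or $N$, or both tend
to infinity, keeping the other at $0$ in the first two cases. By \eqref{est} we have,
uniformly in $k,M,N\ge0$,
\begin{align*}
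\left|\frac{F(q^k,z_k)}{c-q^k}\right|&\le K\,|d_1/z_k|^{\min(k,M)}\,|q|^{(k-M)_+},\\
\left|\frac{F(q^{-k},z_{-k})}{c-q^{-k}}\right|&\le
K\,|qe_1z_{-k}|^{\min(k,N)}\,|q|^{(k-N)_+}.
\end{align*}
Since $z_k=c+O(q^k)$ and $z_{-k}=1/b+O(q^k)$, dominated convergence applies to the
bilateral series. In \eqref{T} we take $\xi=c+O(q^{m+M})$ and use
\begin{equation*}
\frac{\theta(d_2q^M)}{\theta(d_1d_2q^M/\xi)}
=\Big(\frac{d_1}\xi\Big)^M\frac{\theta(d_2)}{\theta(d_1d_2/\xi)}.
\end{equation*}
This shows that $T_m=O(|q|^m|d_1/c|^M)$. In the same way,
$E\,T^*_{m+1}=O(|q|^m|qe_1/b|^N)$. So the limit can be taken termwise in the unilateral
series too, and the stated terms tend to $0$.
\end{proof}

It remains to ask whether a different summand would make the second series in
\eqref{maingl} unnecessary. Consider any series $\sum_kU_k(z_k)/(c-q^k)$, where the
$U_k$ are meromorphic on $\Cs$ and independent of $b$ and $c$. After multiplication by
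$c$, its termwise limit for $b,c\to\infty$ with $c/b=-p$ is $\sum_kU_k(pq^{-k})$. This
is termwise a multiple of Bailey's series $\sum_kV(q^k,pq^{-k})$ exactly when the
original series has the form
\begin{equation}\label{ansatz}
\sum_{k=-\infty}^\infty\frac{H(q^kz_k)\,V(q^k,z_k)}{c-q^k},
\end{equation}
with $H$ meromorphic on $\Cs$. For $d_2=e_2=0$, the choices $H(p)=1$ and $H(p)=p$ give
the two bilateral sums of \cite{GS}, whose values are rational in $b$ and $c$.

Let $\Omega=\Omega_1\times\Omega_2$, where each $\Omega_i$ is the exterior of a disc
around $0$ from which $q^\Z$ and a further closed discrete set have been removed. As
usual, a series of meromorphic functions \emph{converges on $\Omega$} if, on each compact
subset, all but finitely many terms are free of poles and form a uniformly convergent
series.

\begin{Theorem}\label{nogo}
Let $d_1,d_2,e_1,e_2\in\Cs$, and suppose that no two of $1$, $d_1$, $d_2$, $1/e_1$,
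$1/e_2$ have their quotient in $q^\Z$. Let $H$ be meromorphic on $\Cs$. If
\eqref{ansatz} converges on some $\Omega$ to a rational function of $(b,c)$, then $H=0$.
\end{Theorem}

Here $H$ may depend on $q$ and on the $d_i$ and $e_i$ in any way. The theorem makes no
claim about series of a different shape, such as \eqref{singlegl}.

\begin{proof}[Proof of Theorem~\ref{nogo}]
Suppose first that $H$ has a pole of order $n\ge1$ at $p_0$. Put
$L_k=c+bp_0-q^k-p_0q^{-k}$, so that
\begin{equation*}
z_k-p_0q^{-k}=\frac{L_k}{1-bq^k}.
\end{equation*}
Every line $L_k=0$ meets $\Omega$. In $\Omega$, the poles of the $j$-th term lie on
lines $z_j=z$ with $z$ constant, that is, $c+bq^jz=q^j+z$. Such a line coincides with
$L_k=0$ only if $j=k$ or $q^{j+k}=p_0$.

If $p_0\notin q^\Z$, the hypothesis shows that $V(q^k,p_0q^{-k})$ is finite for all $k$
and vanishes at most on a half-line of integers $k$. For the remaining $k$, the $k$-th
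term has a pole along $L_k=0$ and no other term has. If $p_0\in q^\Z$, write
$p_0=q^{j+k}$ with $j\ne k$. Then $V(q^k,z)$ has a simple pole at $z=q^j$, and the terms
$k$ and $j$ have poles of order $n+1$ along $L_k=0$. On this line $c-q^k=q^j(1-bq^k)$.
So the coefficients of $L_k^{-n-1}$ are nonzero constant multiples of $(1-bq^k)^n$ and
$(1-bq^j)^n$, and they cannot cancel. In either case the sum has poles along infinitely
many lines, and is not rational.

Thus $H$ is holomorphic on $\Cs$. Fix $b\in\Omega_1$, and let $c$ run over a circle
$|c|=r$ in $\Omega_2$ which contains no zero of $G$. The terms of \eqref{ansatz} tend to
$0$ uniformly as $k\to\infty$. On the other hand, \eqref{est} and its reverse give
\begin{equation*}
|V(q^k,z_k)|\ge K^{-1}|D/z_k|^k\,|q|^{-\binom k2}\longrightarrow\infty.
\end{equation*}
Hence $H\to0$ uniformly on the circles described by $q^kz_k$, which surround the origin
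and shrink to it. Now fix $c$, let $b$ run over a circle, and let $k\to-\infty$. The same
argument shows that $H\to0$ uniformly on circles which surround the origin and recede to
infinity. By the maximum principle, $H=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} W.~N.~Bailey,
\emph{Series of hypergeometric type which are infinite in both directions},
Quart.\ J.\ Math.\ (Oxford) \textbf{7} (1936), 105--115.

\bibitem{BT} J.~G.~Bradley-Thrush,
\emph{Factorization of basic hypergeometric series}, arXiv:2507.04313.

\bibitem{CS} H.~S.~Cohl and M.~J.~Schlosser,
\emph{Transformations and summations for bilateral basic hypergeometric series},
arXiv:2504.21782.

\bibitem{GR} G.~Gasper and M.~Rahman,
\emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GaS} G.~Gasper and M.~Schlosser,
\emph{Some curious $q$-series expansions and beta integral evaluations},
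arXiv:math/0403481.

\bibitem{GS} V.~J.~W.~Guo and M.~J.~Schlosser,
\emph{Curious extensions of Ramanujan's ${}_1\psi_1$ summation formula},
J.\ Math.\ Anal.\ Appl.\ \textbf{334} (2007), 393--403; arXiv:math/0608026.

\bibitem{IM} M.~E.~H.~Ismail and D.~R.~Masson,
\emph{$q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{346} (1994), 63--116.

\bibitem{Kr} C.~Krattenthaler,
\emph{A new matrix inverse}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{124} (1996), 47--59.

\bibitem{S1} M.~Schlosser,
\emph{Some new applications of matrix inversions in $A_r$},
Ramanujan J.\ \textbf{3} (1999), 405--461.

\bibitem{S2} M.~Schlosser,
\emph{Abel--Rothe type generalizations of Jacobi's triple product identity},
Dev.\ Math.\ \textbf{13} (2005), 383--400; arXiv:math/0302270.

\bibitem{SL} L.~J.~Slater and A.~Lakin,
\emph{Two proofs of the ${}_6\psi_6$ summation theorem},
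Proc.\ Edinburgh Math.\ Soc.\ (2) \textbf{9} (1956), 116--121.

\end{thebibliography}

\end{document}
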